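\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\GF}{\mathcal{G_F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\SF}{\mathcal{S_F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\NF}{\mathcal{N_F}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\case}[1]{\par\medskip\noindent\textbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The realization graph of every degree sequence\\ has paths of all feasible lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{realization graph} $\GF(d)$ has the labeled graphs with degree sequence $d$ as its vertices and the $2$-switches as its edges.
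Hlad\'ik and Fink (2026) showed that it has a Hamilton path from every vertex, and Baggett (2026) showed that it is Hamilton-laceable if it is bipartite and Hamilton-connected otherwise.
We prove that two distinct realizations are joined by a path of length $\ell$ if and only if they are joined by a walk of length $\ell$ and $\ell$ is smaller than the number of realizations.
In particular, two realizations at distance $\rho$ are joined by paths of all lengths from $\rho+2$ up to that of a Hamilton path, subject only to parity in the bipartite case, and the bound $\rho+2$ is best possible.
It follows that every non-bipartite realization graph is vertex-pancyclic, and we characterize the realization graphs that are panconnected.
The same conclusions hold for Brualdi's interchange graphs of $(0,1)$-matrices.
\end{abstract}

\section{Introduction}

A \emph{realization} of a sequence $d=(d_1,\ldots,d_n)$ is a simple graph on $[n]=\{1,\ldots,n\}$ in which each vertex $i$ has degree $d_i$, and $d$ is a \emph{degree sequence} if it has a realization.
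We identify realizations with their edge sets and write $\cG(d)$ for the set of all of them.
A \emph{$2$-switch} deletes two disjoint edges $uv,wx$ and inserts two missing edges $ux,vw$.
The \emph{realization graph} $\GF(d)$ is the graph on $\cG(d)$ in which two realizations are joined when one $2$-switch turns one into the other.
We write $\dist(S,T)$ for the distance in this graph.

Suppose that we wish to transform $S$ into $T$ by exactly $\ell$ switches without repeating a realization.
Clearly, there must be more than $\ell$ realizations, and the task must be solvable when repetitions are allowed.
We prove that there is no other obstruction.

\begin{theorem}\label{thm:main}
Let $d$ be a degree sequence, let $S,T\in\cG(d)$ be distinct, and let $\ell<|\cG(d)|$.
Then $\GF(d)$ contains a path of length $\ell$ between $S$ and $T$ if and only if it contains a walk of length $\ell$ between them.
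More explicitly:
\begin{itemize}
\item[(a)] If $\GF(d)$ is bipartite, then $|\cG(d)|$ is even, and the path exists if and only if $\ell\ge\dist(S,T)$ and $\ell\equiv\dist(S,T)\pmod 2$.
\item[(b)] If $\GF(d)$ is not bipartite, then each of its vertices lies in a triangle, and the path exists whenever $\ell\ge\dist(S,T)+2$.
\end{itemize}
\end{theorem}

The theorem also describes the cycles of $\GF(d)$.

\begin{corollary}\label{cor:cycles}
Every edge of $\GF(d)$ lies on a cycle of every even length from $4$ to $|\cG(d)|$.
If $\GF(d)$ is not bipartite, then every edge lies on a cycle of every length from $4$ to $|\cG(d)|$, and every vertex lies on a cycle of every length from $3$ to $|\cG(d)|$.
\end{corollary}

A graph $H$ is \emph{panconnected} if any two distinct vertices are joined by paths of all lengths from their distance to $|H|-1$, where $|H|$ is the number of vertices.
A non-bipartite realization graph can miss this property only at the length $\dist(S,T)+1$, and we can say exactly when it does.
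Call an induced path $v_1v_2v_3v_4$ of a realization \emph{symmetric} if every other vertex is adjacent to both or neither of $v_1,v_4$, and to both or neither of $v_2,v_3$.

\begin{corollary}\label{cor:pan}
If $|\cG(d)|\ge3$, then $\GF(d)$ is panconnected if and only if no realization of $d$ contains a symmetric induced path on four vertices.
\end{corollary}

For example, let $d=(2,\ldots,2)$ and $n\ge8$.
The disjoint union of cycles of lengths $5$ and $n-5$ contains a symmetric path.
It also contains an induced matching with two edges, which gives a triangle in $\GF(d)$.
Hence the bound in Theorem~\ref{thm:main}(b) cannot be lowered.

Earlier work on paths in $\GF(d)$ concerns the two extreme lengths.
At the lower end, Fulkerson, Hoffman, and McAndrew~\cite{FHM65} showed that $\GF(d)$ is connected, and Will~\cite{W99} and Erd\H{o}s, Kir\'aly, and Mikl\'os~\cite{EKM13} gave a formula for its distances.
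At the upper end, Hamilton cycles were found by Arikati and Peled~\cite{AP99} for sequences of majorization gap~$1$, and by Barrus~\cite{B16} for triangle-free realization graphs, which he showed to be exactly the bipartite ones.
The general question, recorded in~\cite{B16} and in M\"utze's survey~\cite{M23}, was answered in 2026.
Hlad\'ik and Fink~\cite{HF26} proved that every realization is an end of a Hamilton path.
Baggett~\cite{B26} then proved that both ends may be prescribed, provided that they lie in different color classes when $\GF(d)$ is bipartite.
Baggett's theorem is the case $\ell=|\cG(d)|-1$ of Theorem~\ref{thm:main} (see Lemma~\ref{lem:elastic}).
Our proof uses neither of these two theorems, so it also gives a new proof of both.

The \emph{interchange graph} $\mathcal{A}_{\mathcal F}(R,C)$ of Brualdi~\cite{Br80} has as vertices the $(0,1)$-matrices with row sums $R$ and column sums $C$, and two matrices are adjacent if they differ exactly in a $2\times2$ submatrix.
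Baggett and Yan~\cite{BY26} proved that it is Hamilton-laceable if bipartite and Hamilton-connected otherwise.
Every nonempty interchange graph is isomorphic to a realization graph~\cite{AP99}, so Theorem~\ref{thm:main} has the following consequence.

\begin{theorem}
The statements of Theorem~\ref{thm:main} and Corollary~\ref{cor:cycles} hold for every interchange graph $\mathcal{A}_{\mathcal F}(R,C)$.
\end{theorem}

To our knowledge, the intermediate lengths had not been determined even for general interchange graphs.
They have been studied in related flip graphs.
Alspach and Liu~\cite{AL89} showed that the path lengths between two bases in the base graph of a simple matroid have no gaps.
Tanaka, Kikuchi, Araki, and Shibata~\cite{TKAS10} studied the cycle lengths of Cayley graphs generated by transpositions, which include the interchange graphs of permutation matrices.

\subsection{Overview of the proof}

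We use induction on $n$ in the framework of~\cite{HF26,BY26,B26}.
We fix a \emph{pivot} vertex $\mu$ and split $\GF(d)$ into \emph{fibers} according to the neighborhood of $\mu$.
Each fiber is a smaller realization graph, and the possible neighborhoods form a shifted family.
A \emph{chain} is a path $\pi$ in the flip graph of this family, and we consider paths of $\GF(d)$ that visit the fibers of $\pi$ one after another.

Let $m(\pi)$ be the smallest number of vertices of such a path from $S$ to $T$, and let $w(\pi)$ be the total size of the fibers of $\pi$.
If some step of $\pi$ exchanges two neighbors of $\mu$ of different degrees, then every number of vertices from $m(\pi)$ to $w(\pi)$ occurs (Lemma~\ref{lem:chain}).
Such a step removes all parity obstructions, much as the non-bipartite ``buffer'' fiber does for Hamilton paths in~\cite{BY26,B26}.
Chains without such a step need additional arguments, which exploit the symmetry among vertices of equal degree.

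It remains to find chains whose intervals leave no gap.
From a shortest path between $S$ and $T$ we derive a first chain that descends and then ascends in the shifted order (Lemma~\ref{lem:first}).
We then grow this chain into a Hamilton path of the shifted family, one set at a time (Lemma~\ref{lem:grow}), in such a way that consecutive intervals meet.

The proof relies on three results from the literature, stated below as Theorem~\ref{thm:shifted}, Theorem~\ref{thm:dist}, and Lemma~\ref{lem:hookdeg}.
Throughout, the \emph{order} of a walk is its length plus one, and $A-b+a$ stands for $(A\setminus\{b\})\cup\{a\}$.

\section{Growing paths in subset flip graphs}\label{sec:subset}

Consider $k$-subsets of a linearly ordered ground set, whose elements we call $1,2,\ldots$ in this section.
We write $A\le B$ if, for every $i$, the $i$-th smallest element of $A$ is at most that of $B$.
A family $\cS$ of $k$-sets is \emph{shifted} if $A\le B\in\cS$ implies $A\in\cS$.
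Its \emph{subset flip graph} $\SF$ joins two sets when their symmetric difference has two elements.
Adjacent sets are always comparable.

Five sets play a special role:
\begin{gather*}
\alpha=[k],\qquad \beta=[k-1]\cup\{k+1\},\qquad \gamma=[k-1]\cup\{k+2\},\\
\gamma'=[k+1]\setminus\{k-1\},\qquad \zeta=[k-2]\cup\{k,k+2\}.
\end{gather*}
We have $\alpha<\beta<\gamma<\zeta$ and $\beta<\gamma'<\zeta$, and no other set is smaller than $\zeta$.
If one of these sets is undefined because $k=1$ or the ground set is too small, we regard it as missing from $\cS$.
Following~\cite[Lemma~2.1]{HF26}, a shifted family is a \emph{hook} if it contains $\gamma$ and $\gamma'$ but not $\zeta$, and $\alpha,\beta$ are its \emph{arms}.
The other sets of a hook are of two mutually incomparable kinds: $[k-1]\cup\{i\}$ with $i\ge k+2$, and $[k+1]\setminus\{i\}$ with $i\le k-1$.

\begin{theorem}[{\cite[Theorem~1.2]{B26}, \cite[Theorem~2.2]{HF26}}]\label{thm:shifted}
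Two distinct sets of a shifted family $\cS$ are the ends of a Hamilton path of $\SF$, unless $\cS$ is a hook and they are its arms.
\end{theorem}

A path in $\SF$ is \emph{V-shaped} if its sets first decrease and then increase; either part may be empty.
A path $\pi'$ \emph{extends} a path $\pi$ by a set $B$ not on $\pi$ if the two paths have the same ends, $V(\pi')=V(\pi)\cup\{B\}$, and at least one of the following holds:
\begin{itemize}
\item[(G1)] one of the two neighbors of $B$ on $\pi'$ is smaller than $B$;
\item[(G2)] $\pi'$ arises from $\pi$ by inserting $B$ between two consecutive sets.
\end{itemize}
Note that (G1) allows the old sets to be rearranged.

\begin{lemma}\label{lem:grow}
Let $\cS$ be shifted, and let $\pi$ be a V-shaped path in $\SF$ with at least two sets.
If $\cS$ is a hook, assume that the ends of $\pi$ are not its two arms.
Then there are paths $\pi=\pi_1,\pi_2,\ldots,\pi_L$ such that each extends its predecessor and $\pi_L$ is a Hamilton path of $\SF$.
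\end{lemma}

\begin{proof}
\textbf{Step 1: reaching $\alpha$ and $\beta$.}
Let $C$ be the smallest set of the V-shaped path, and among its other sets let $A$ have the smallest sum of elements.
Then $A$ is next to $C$ on the path, so $C=D+a$ and $A=D+b$ with $a<b$.
If some $c<b$ lies outside $C$, put $B=D+c$.
Otherwise, if some $e\in D$ satisfies $e>a$, put $B=A-e+a$.
In both cases $B<A$ and $B$ is adjacent to $A$ and $C$.
Thus $B$ belongs to $\cS$, and by the choice of $A$ it is not on the path.
Inserting $B$ between $A$ and $C$ is an extension of type (G2) and keeps the path V-shaped.
We repeat this until neither $c$ nor $e$ exists, which means that $C=\alpha$ and $A=\beta$.
We may therefore assume that $\alpha\beta$ is an edge of $\pi$.

\case{Step 2: adding the remaining sets.}
List $\cS$ as $B_1=\alpha,B_2=\beta,B_3,\ldots$ so that smaller sets come first.
Each family $\cS_j=\{B_1,\ldots,B_j\}$ is shifted.
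Since $\pi$ is V-shaped, for $j\ge2$ its sets in $\cS_j$ form a subpath containing the edge $\alpha\beta$.
Call $j$ \emph{exceptional} if $\cS_j$ is a hook and this subpath consists of $\alpha$ and $\beta$ only.
For every other $j\ge2$, Theorem~\ref{thm:shifted} allows us to replace the subpath by a Hamilton path of $\cS_j$ with the same ends.
This gives a path $\sigma_j$ with vertex set $V(\pi)\cup\cS_j$, where $\sigma_2=\pi$.

If $B_j$ is not on $\pi$, then it is an inner vertex of that Hamilton path, and both its neighbors are smaller.
So, by (G1), $\sigma_j$ extends every path with the same ends and vertex set $V(\pi)\cup\cS_{j-1}$.
If $B_j$ is on $\pi$, the vertex set does not change and we skip $j$.
This proves the lemma when no index is exceptional.

If $\cS$ misses $\gamma$ or $\gamma'$, then no $\cS_j$ is a hook.
If $\cS$ is a hook, then some end of $\pi$ is not an arm, and we list all sets of its kind immediately after $\beta$.
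Every hook $\cS_j$ then contains this end, so no index is exceptional.

Finally, let $\zeta\in\cS$, and begin the list with $\alpha,\beta,\gamma,\gamma',\zeta$.
Only $j=4$ can be exceptional.
If it is, then $\gamma$ and $\gamma'$ are not on $\pi$, and we pass from $\sigma_3$ to $\sigma_5$ as follows.
If $\zeta$ is not on $\pi$, we first extend $\sigma_3$ by $\zeta$, using the path obtained from $\pi$ by replacing the edge $\alpha\beta$ with $\alpha,\zeta,\gamma,\beta$.
In either case $\sigma_5$ extends the current path by $\gamma'$, because $\gamma'$ is an inner vertex of the Hamilton path of $\cS_5$ and only one set of $\cS_5$ is larger than $\gamma'$.
\end{proof}

\section{Shortest paths between realizations}

Let $S,T\in\cG(d)$.
An \emph{alternating tour} is a closed walk without repeated edges whose edges belong alternately to $S\setminus T$ and $T\setminus S$.
Every subset of $S\triangle T$ that has, at each vertex, equally many edges of $S$ and of $T$ decomposes into alternating tours.

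\begin{theorem}[Will~\cite{W99}; Erd\H{o}s, Kir\'aly, and Mikl\'os~\cite{EKM13}]\label{thm:dist}
The distance $\dist(S,T)$ equals the minimum of $\sum_W(|W|/2-1)$ over all decompositions of $S\triangle T$ into alternating tours $W$.
\end{theorem}

A decomposition attaining the minimum is \emph{optimal}.
In particular, realizations that differ in at most four pairs are equal or adjacent, and those that differ in at most six pairs are at distance at most two.

Fix a vertex $\mu$, and let $A_X$ denote its neighborhood in a realization $X$.
A pair $(b,a)$ is an \emph{exchange} of a decomposition if $\mu b\in S\setminus T$ and $\mu a\in T\setminus S$ are consecutive on one of its tours.
The exchanges match $A_S\setminus A_T$ with $A_T\setminus A_S$.
The next lemma refines the shortening argument of~\cite[Section~3]{EKM13}; see also~\cite[Lemma~4.1]{HF26}.

\begin{lemma}\label{lem:geodesic}
For every optimal decomposition of $S\triangle T$, there is a shortest path from $S$ to $T$ along which the neighborhood of $\mu$ changes only by replacing $b$ with $a$, once for each exchange $(b,a)$.
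\end{lemma}

\begin{proof}
We use induction on $\dist(S,T)$, the case $S=T$ being trivial.
Suppose that there are at least two tours, and let $W$ be one of them.
Then $S\triangle W$ lies on a shortest path from $S$ to $T$, and the decomposition splits into optimal decompositions for the two parts, so induction applies.
We may thus assume that there is a single tour $W=x_0x_1\cdots x_{2h}$, with indices taken modulo $2h$.
By optimality, no proper subset of its edges forms an alternating tour.
If $h=2$, then $W$ is one switch, so let $h\ge3$.

We claim that, for some $i$, the vertices $x_i$ and $x_{i+3}$ are distinct, differ from $\mu$, and are not joined by an edge of $W$.
If $W$ is a cycle, one of the disjoint pairs $x_0x_3$ and $x_1x_4$ will do.
Otherwise, choose the indexing so that $x_0=x_j$ with $j>0$ as small as possible.
Two occurrences of a vertex are at odd distance on $W$, since otherwise they would enclose a shorter alternating tour.
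Hence $j$ is odd, $j\ge3$, and no vertex occurs three times.
The vertices $x_1,\ldots,x_{j-1}$ are distinct, and they occur nowhere else on $W$: if $x_p=x_q$ with $0<p<j<q<2h$, then $x_0,\ldots,x_p,x_{q-1},\ldots,x_j$ is a shorter alternating tour.
So neither $x_{-1}x_2$ nor $x_{j-2}x_{j+1}$ is an edge of $W$.
These two pairs consist of four distinct vertices, because $2\ne j-2$ and because $x_{-1}x_0$ and $x_jx_{j+1}$ are different edges.
One of the pairs avoids $\mu$, which proves the claim.

The pair $e=x_ix_{i+3}$ belongs to both or neither of $S$ and $T$.
Therefore the $4$-cycle $x_ix_{i+1}x_{i+2}x_{i+3}$ can be switched in one of them, by symmetry in $S$.
Let $S'$ be the result.
Then $S'\triangle T$ is the alternating tour obtained from $W$ by replacing three edges with $e$.
Hence $\dist(S',T)=h-2$, and this tour is an optimal decomposition.
If $\mu\in\{x_{i+1},x_{i+2}\}$, the switch performs the exchange at this position, and otherwise it does not involve $\mu$.
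All other exchanges survive, since $\mu\notin e$.
We finish by applying induction to $S'$ and $T$.
\end{proof}

Lemma~\ref{lem:geodesic} gives no control over the order of the exchanges.
However, performing a chosen exchange first wastes at most one step.

\begin{lemma}\label{lem:step}
Let $(b,a)$ be an exchange of an optimal decomposition of $S\triangle T$, and let $S'$ be a neighbor of $S$ with $A_{S'}=A_S-b+a$.
Then $\dist(S',T)\le\dist(S,T)$.
\end{lemma}

\begin{proof}
Call a closed walk in the complete graph \emph{signed} if its edges are marked $+$ and $-$ alternately; edges may repeat.
The \emph{cost} of a family of signed walks is $\sum_W(|W|/2-1)$.
Its \emph{sum} assigns to each pair the number of its positive occurrences minus the number of its negative ones.
The given decomposition, with $+$ on $T\setminus S$, has cost $\dist(S,T)$ and sum $\mathbf 1_T-\mathbf 1_S$.
The switch from $S$ to $S'$ replaces $\mu b,au$ by $\mu a,bu$ for some $u$.
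Replacing the segment $a,\mu,b$ by $a,u,b$ gives a family with the same cost and with sum $\mathbf 1_T-\mathbf 1_{S'}$.

Suppose that a pair $xy$ occurs with both signs, and delete one occurrence of each sign.
If these lie on different walks, the remainders are two walks between $x$ and $y$, one beginning and ending with $+$ and the other with $-$.
Together they form one signed closed walk, and the cost is unchanged.
If the occurrences lie on the same walk, the remainders are two walks of even length.
Either both are closed, in which case we keep the nonempty ones, or both join $x$ and $y$ and together form one signed closed walk.
Again the cost does not increase.

After all such cancellations, the family is a decomposition of $S'\triangle T$ into alternating tours, and Theorem~\ref{thm:dist} applies.
\end{proof}

\section{Edges between fibers}\label{sec:fibers}

Write $\Gamma=\GF(d)$ and fix a pivot $\mu$.
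Put $N=[n]\setminus\{\mu\}$ and $k=d_\mu$, and order $N$ by non-increasing degree, breaking ties arbitrarily.
Let $\cN=\{A_X: X\in\cG(d)\}$, let $\NF$ be its subset flip graph, and assume that $|\cN|\ge2$.
For $A\in\cN$, the \emph{fiber} $H_A$ is the subgraph of $\Gamma$ induced by the realizations $X$ with $A_X=A$.
Deleting $\mu$ identifies $H_A$ with the realization graph of a sequence of length $n-1$.
By Theorem~\ref{thm:dist}, fibers are connected and have the same distances as $\Gamma$.

For a realization $X$ and distinct $a,b\in N$, let
\[
P_X(a,b)=\{u\in N\setminus\{a,b\}: au\in X,\ bu\notin X\}.
\]
Let $X\in H_A$, $b\in A$, $a\in N\setminus A$, and $B=A-b+a$.
The neighbors of $X$ in $H_B$ are the realizations
\[
X^u=(X\setminus\{\mu b,au\})\cup\{\mu a,bu\},\qquad u\in P_X(a,b),
\]
and \emph{they form a clique}.
Comparing the degrees of $a$ and $b$, as in the Havel--Hakimi argument, gives
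\begin{equation}\label{eq:count}
|P_X(a,b)|=|P_X(b,a)|+d_a-d_b+1 .
\end{equation}
Moreover, $X^u$ has exactly $|P_X(b,a)|+1$ neighbors in $H_A$.

We say that $B$ is \emph{below} $A$ if $d_a\ge d_b$, and \emph{strictly below} $A$ if $d_a>d_b$.
The edge $AB$ is \emph{flat} if $d_a=d_b$ and \emph{steep} otherwise.
We shall use the following facts.
\begin{itemize}
\item[(F1)] If $B$ is below $A\in\cN$, then $B\in\cN$ and every vertex of $H_A$ has a neighbor in $H_B$. If $B$ is strictly below $A$, every vertex has at least two.
\item[(F2)] If $AB$ is flat, then the transposition $(a\,b)$ maps $H_A$ isomorphically onto $H_B$. The two ends of an edge between these fibers have equally many neighbors in the opposite fiber.
\item[(F3)] If $|H_A|\ge2$ and $X\in H_A$ has a neighbor in $H_B$, then so does some neighbor of $X$ in $H_A$.
\item[(F4)] For any distinct $a,b\in N$, let $u,v\in P_X(a,b)$ be distinct and let $z\in P_X(b,a)$. Then $X$ and the results of the switches $au,bz\to az,bu$ and $av,bz\to az,bv$ form a triangle in the fiber of $X$.
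\end{itemize}
Facts (F1) and (F2) follow from the counts above, and (F4) is immediate.
For (F3), apply (F1) to $X$'s neighbors if $B$ is below $A$, and to a neighbor of $X$ in $H_B$ otherwise.
Since a smaller neighbor of $A$ is below $A$, fact (F1) shows that $\cN$ is shifted, as observed in~\cite{HF26,B26}.
It also shows that the fibers of any two adjacent sets are joined by an edge.

If $x,y\in N$ have the same degree in $X-\mu$ for $X\in H_A$, we define an automorphism $\tau_{xy}$ of $H_A$ by exchanging $x$ and $y$ in $X-\mu$ and keeping the edges at $\mu$.
Here $|P_X(x,y)|=|P_X(y,x)|$, and $\tau_{xy}$ fixes $X$ exactly when these sets are empty.

A \emph{chain} is a path $\pi=(A_1,\ldots,A_r)$ in $\NF$ with $r\ge2$.
It is \emph{steep} if it has a steep edge, and \emph{flat} otherwise.
A walk in $\Gamma$ \emph{follows} $\pi$ if it consists of a walk in $H_{A_1}$, then a walk in $H_{A_2}$, and so on, each having at least one vertex.

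\begin{lemma}\label{lem:square}
Let $X,X_1$ be adjacent vertices of $H_A$ that both have neighbors in $H_B$, where $B=A-b+a$.
Then they have neighbors in $H_B$ that are equal or adjacent.
If $u\in P_X(a,b)\cap P_{X_1}(a,b)$, then $X^u$ and $X_1^u$ are adjacent.
\end{lemma}

\begin{proof}
The last claim holds because $X^u\triangle X_1^u=X\triangle X_1$.
If the two sets are disjoint, take $u\in P_X(a,b)$ and $v\in P_{X_1}(a,b)$.
Then $X\triangle X_1$ contains at least one of $au,bu$ and at least one of $av,bv$.
Hence $X^u\triangle X_1^v=(X\triangle X_1)\triangle\{au,bu,av,bv\}$ has at most four elements.
\end{proof}

\begin{lemma}\label{lem:down}
Let $A,B,C$ form a triangle in $\NF$ with $B$ strictly below $A$, and let $X\in H_A$ and $Y\in H_C$ be adjacent.
Then some path from $X$ to $Y$ of length at most three follows $(A,B,C)$.
\end{lemma}

\begin{proof}
The three sets either share $k-1$ elements or lie in a common set of size $k+1$.
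Complementing all realizations exchanges these two possibilities and preserves the relation of being strictly below.
So we may assume that $A=D+b$, $B=D+a$, and $C=D+c$, with $d_a>d_b$.
Let the switch from $X$ to $Y$ be $\mu b,cu\to\mu c,bu$.
By~\eqref{eq:count}, there is $v\in P_X(a,b)$ with $v\ne c$.
Let $X'\in H_B$ be obtained from $X$ by $\mu b,av\to\mu a,bv$.

If $cv\in X$, let $Y_1\in H_C$ be obtained from $X$ by $\mu b,cv\to\mu c,bv$.
Then $X'\triangle Y_1=\{\mu a,\mu c,av,cv\}$, and $Y_1$ is equal or adjacent to $Y$.
We use the path $X,X',Y$ or $X,X',Y_1,Y$.

If $cv\notin X$, then $v\ne u$ and $v\in P_Y(a,c)$.
Let $Y'\in H_B$ be obtained from $Y$ by $\mu c,av\to\mu a,cv$.
Then $X'\triangle Y'=\{bu,cu,bv,cv\}$, and we use the path $X,X',Y',Y$.
\end{proof}

The rest of this section concerns bipartite fibers; a one-vertex fiber counts as bipartite.

\begin{lemma}\label{lem:twins}
Suppose that $H_A$ is bipartite and $\tau=\tau_{xy}$ is defined on $H_A$.
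Then $\tau$ either fixes every vertex or maps every vertex to one of its neighbors.
\end{lemma}

\begin{proof}
By (F4), $|P_X(x,y)|=|P_X(y,x)|\le1$, so $\tau X$ is equal or adjacent to $X$.
If both possibilities occur, then some fixed vertex $X$ is adjacent to a moved vertex $X_1$, and $X,X_1,\tau X_1$ is a triangle.
\end{proof}

Let $\cL$ be the family of $k$-subsets of $N$ with the largest sum of degrees.
Let $\theta$ be the $k$-th largest degree in $N$, and let $M$ be the set of vertices of $N$ of degree $\theta$.
A set of $\cL$ consists of all vertices of $N$ of degree larger than $\theta$ and a fixed number of vertices of $M$.
Permutations of $M$ act on $\Gamma$ as automorphisms, and they act transitively on $\cL$.
A $k$-set has a neighbor strictly below it exactly when it is not in $\cL$.
Thus $\cL\subseteq\cN$ by (F1), and the fibers of the sets in $\cL$, called the \emph{bottom fibers}, are isomorphic.
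A flat chain is either contained in $\cL$ or disjoint from it.

\begin{lemma}\label{lem:up}
Suppose that the bottom fibers are bipartite and $\cN\ne\cL$.
Then every vertex of a bottom fiber lies in a triangle of $\Gamma$.
Furthermore, if $A,C\in\cL$ are distinct and $X\in H_A$ is adjacent to $Y\in H_C$, then some path of length three from $X$ to $Y$ follows $(A,B,C)$ for some $B\in\cN\setminus\cL$.
\end{lemma}

\begin{proof}
Descending from a set of $\cN\setminus\cL$, we find one that is adjacent to a set of $\cL$.
By symmetry, every $A\in\cL$ has a neighbor $B=A-x+y$ in $\cN\setminus\cL$.
For any such $B$, the neighbors in $H_A$ of a vertex of $H_B$ form a clique of size at least $d_x-d_y+1\ge2$.
As $H_A$ is bipartite, $d_x=d_y+1$, so $\tau_{xy}$ is defined on $H_A$.
A vertex $X\in H_A$ has a neighbor in $H_B$ exactly when $P_X(y,x)\ne\emptyset$, that is, when $\tau_{xy}$ moves $X$.
This holds for some vertex, and hence for all by Lemma~\ref{lem:twins}.
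A neighbor of $X$ in $H_B$ forms a triangle with $X$ and its second neighbor in $H_A$.

Now let $C=A-b+c$, where $b,c\in M$, and let $A-x+y\in\cN\setminus\cL$.
Then $d_x\ge\theta\ge d_y$, and at least one inequality is strict.
Put $B=A-b+y$ if $d_y<\theta$, and $B=A-x+c$ otherwise.
The set $B$ is equal to or below $A-x+y$, so it belongs to $\cN$.
It is not in $\cL$, and it is adjacent to both $A$ and $C$.

By the first paragraph, $X$ has a neighbor $Z\in H_B$, and by (F1), $Z$ has two adjacent neighbors $Y_1,Y_2\in H_C$.
Each step of the walk $Y,X,Z,Y_i$ changes only two pairs not containing $\mu$.
Hence $|Y\triangle Y_i|\le6$ and $\dist(Y,Y_i)\le2$ for $i=1,2$.
These two distances have different parities, since $H_C$ is bipartite.
So some $Y_i$ is adjacent to $Y$, and $X,Z,Y_i,Y$ is the required path.
\end{proof}

\begin{lemma}\label{lem:level}
Suppose that $\cN=\cL$ and the fibers are bipartite.
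\begin{itemize}
\item[(a)] The only neighbor of $X\in H_A$ in an adjacent fiber $H_{A-b+a}$ is $(a\,b)X$. Thus the edges between adjacent fibers form a perfect matching, which is an isomorphism.
\item[(b)] If $\Gamma$ is not bipartite, then every edge between two fibers lies in a triangle that meets a third fiber.
\end{itemize}
\end{lemma}

\begin{proof}
By~\eqref{eq:count} and (F4), we have $P_X(b,a)=\emptyset$ and $P_X(a,b)=\{u\}$ for some $u$.
Then $X^u=(a\,b)X$, which proves (a).

For (b), fix $A\in\cL$, and consider the transpositions $(x\,y)$ of $M$ with $x,y\in A$ or $x,y\notin A$.
They act on $H_A$ as $\tau_{xy}$, so Lemma~\ref{lem:twins} applies to them.

Suppose that each of them reverses a proper coloring $\chi\colon H_A\to\{1,-1\}$.
They generate the group of permutations of $M$ that preserve $A$.
Hence the rule $\chi(\sigma X)=\sgn(\sigma)\chi(X)$, for $X\in H_A$ and permutations $\sigma$ of $M$, extends $\chi$ consistently to $\Gamma$.
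The extension is proper inside every fiber, and by (a) also between fibers.
This contradicts the assumption, so some such transposition $(x\,y)$ fixes every vertex of $H_A$.

By symmetry, it suffices to consider an edge between $X\in H_A$ and $Y=(b\,c)X$, where $b\in M\cap A$ and $c\in M\setminus A$.
If $x,y\notin A$, then by symmetry every transposition of $M\setminus A$ fixes $H_A$ pointwise.
Choose $a\in M\setminus A$ different from $c$, and put $Z=(a\,b)X$.
Then $(a\,c)Z=(a\,c)(a\,b)(a\,c)X=Y$.
If $x,y\in A$, choose $a\in M\cap A$ different from $b$, and put $Z=(a\,c)X$.
Then, in the same way, $(a\,b)Z=Y$.
In both cases $Z$ lies in a third fiber and is adjacent to $X$ and $Y$ by (a).
\end{proof}

\section{Paths along a chain}

We now state the property carried by the induction.
A connected graph $H$ is \emph{elastic} if it satisfies the following two conditions.
\begin{itemize}
\item[(E1)] Either $|H|=1$, or $H$ is bipartite and $|H|$ is even, or every vertex lies in a triangle.
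\item[(E2)] Whenever two distinct vertices are joined by a walk of order $t\le|H|$, they are joined by a path of order $t$.
\end{itemize}

\begin{lemma}\label{lem:elastic}
Let $H$ be elastic with $h=|H|\ge2$.
Let $X,Y$ be distinct vertices at distance $\rho$, and let $UU'$ be an edge.
\begin{itemize}
\item[(a)] There is an $X$--$Y$ path of every order $t$ with $\rho+1\le t\le h$ and $t\equiv\rho+1\pmod2$.
\item[(b)] If $H$ is not bipartite, there is an $X$--$Y$ path of every order $t$ with $\min(\rho+3,h-1)\le t\le h$.
\item[(c)] If $X\notin\{U,U'\}$ and $\dist(X,U)+1\le t\le h$, there is a path of order $t$ from $X$ to $U$ or to $U'$.
\item[(d)] There is a Hamilton path between $U$ and $U'$. Hence every vertex is joined to $U$ or to $U'$ by a Hamilton path, and the minimum degree is at least two if $h\ge3$.
\item[(e)] If $UU'$ lies in a triangle, there is a $U$--$U'$ path of every order from $2$ to $h$.
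\end{itemize}
\end{lemma}

\begin{proof}
A walk can be lengthened by two by traversing an edge back and forth, and by three by going around a triangle.
With (E2), this gives (a), (c), (e), and the orders $t\ge\rho+3$ in (b).

To finish (b), let $\rho\ge h-3$.
It suffices to find a path of length $\rho+1$, as then $\rho+2\le h$ and all orders from $\rho+1$ to $h$ occur.
Take a shortest $X$--$Y$ path; it is induced and misses at most two vertices.
If one of its edges lies in a triangle, we are done.
Otherwise, the triangles at $X$ and at $Y$ both use the two missed vertices $Z,Z'$.
This forces $\rho=2$, and $X,Z,Z',Y$ is the required path.

Finally, the first claim of (d) follows from (a) if $h$ is even and from (b) if $h$ is odd.
The other claims follow from the first one and (c).
\end{proof}

\emph{For the rest of this section, we assume that all fibers are elastic.}
For a chain $\pi=(A_1,\ldots,A_r)$ and given ends $X\in H_{A_1}$ and $Y\in H_{A_r}$, let $m(\pi)$ be the smallest order of a walk from $X$ to $Y$ that follows $\pi$.
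Such a shortest walk is a path.
Put $w(\pi)=\sum_i|H_{A_i}|$.
Fact (F1) gives two bounds.
If $\pi$ is flat with fibers of order $h$, we can use a single vertex in every fiber but the last, so
\begin{equation}\label{eq:flat}
m(\pi)\le r+h-1 .
\end{equation}
If an inner set $B$ of $\pi$ has a neighbor on $\pi$ that is below $B$, we can use a single vertex in $H_B$, so
\begin{equation}\label{eq:peak}
m(\pi)\le w(\pi)-|H_B|+1 .
\end{equation}

\begin{lemma}\label{lem:chain}
Let $\pi=(A_1,\ldots,A_r)$ be a steep chain, or a flat chain with non-bipartite fibers.
Let $X\in H_{A_1}$ and $Y\in H_{A_r}$, and write $m=m(\pi)$ and $w=w(\pi)$.
Then for every $t$ with $\min(m+2,w-1)\le t\le w$, some $X$--$Y$ path of order $t$ follows $\pi$.
If $\pi$ is steep, then $m<w$, and such a path exists for every $t$ with $m\le t\le w$.
\end{lemma}

\begin{proof}
Suppose that $\pi$ is steep, and take a shortest $X$--$Y$ path following $\pi$.
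Let $ZZ'$ be its edge across a steep edge of $\pi$, with $Z'$ in the lower fiber.
By (F1), $Z$ has a second neighbor in that fiber, which is adjacent to $Z'$.
By minimality this neighbor is not on the path, and inserting it gives the order $m+1$.
Thus $m<w$, and for steep chains only the orders $t\ge m+2$ remain.

We proceed by induction on $r$, and we may reverse $\pi$ when convenient.
Write $H=H_{A_1}$, $H'=H_{A_2}$, and $A_2=A_1-b+a$.
Fix a shortest $X$--$Y$ path following $\pi$.
Let it have $s$ vertices in $H$ and leave $H$ by the edge $ZZ'$.
Items (a)--(e) refer to Lemma~\ref{lem:elastic}.

\case{Case 1: $r=2$ and $\pi$ is steep.}
We may assume that $A_2$ is strictly below $A_1$.
If $t>|H'|$, take the first $t-|H'|$ vertices of a Hamilton path of $H$ starting at $X$.
The last of them has two adjacent neighbors in $H'$, and by (d) a Hamilton path of $H'$ joins one of these to $Y$.

Now let $m+2\le t\le|H'|$, and let $K$ be the clique of neighbors of $Z$ in $H'$.
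If $K$ contains two vertices other than $Y$, both are at distance at most $\dist(Z',Y)+1$ from $Y$.
By (c), one of them is joined to $Y$ by a path of order $t-s$ in $H'$, and we are done.

So assume that $K=\{Y,U\}$; then $Z'=Y$ and $m=s+1$.
Since $|H'|\ge4$, the vertex $Y$ has a neighbor $Y_1\ne U$ in $H'$.
If $Y_1$ is adjacent to $U$, then (e) gives a $U$--$Y$ path of order $t-s$.
Suppose that it is not.
As $|K|=2$, equation~\eqref{eq:count} gives $d_a=d_b+1$ and $P_Z(b,a)=\emptyset$.
Hence $Z$ is the only neighbor of $Y$ in $H$, the automorphism $\tau=\tau_{ab}$ is defined on $H'$, and $\tau Y=U$.
Since $\tau Y_1$ is adjacent to $U$, we have $\tau Y_1\ne Y_1$.
So $P_{Y_1}(b,a)\ne\emptyset$, that is, $Y_1$ has a neighbor in $H$.

By Lemma~\ref{lem:square}, $Y_1$ has a neighbor $Z_1\in H$ equal or adjacent to $Z$, and $Z_1\ne Z$ because $Y_1\notin K$.
Thus $Z_1$ is not adjacent to $Y$, and it has a second neighbor $Y_2\in H'$ adjacent to $Y_1$.
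Take an $X$--$Z_1$ path in $H$ of order $s_1\le s+1$.
Since $t-s_1\ge2$, item (c) gives a path of order $t-s_1$ in $H'$ from $Y_1$ or $Y_2$ to $Y$.

\case{Case 2: $r=2$ and $\pi$ is flat.}
Here $|H|=|H'|=h\ge3$.
Take a triangle $X,X_1,X_2$ in $H$.
By (F2), it is impossible that $Y$ is the only neighbor in $H'$ of both $X_1$ and $X_2$.
So we may assume that $X_1$ has a neighbor $Y_1\ne Y$ in $H'$.
By (e) there are $X$--$X_1$ paths in $H$ of all orders from $2$ to $h$, and by (b) there are $Y_1$--$Y$ paths in $H'$ of orders $h-1$ and $h$.
This gives all $t$ with $h+1\le t\le2h$, including $w-1$ and $w$.

Let $m+2\le t\le h$.
If $Z\ne X$ or $Z'\ne Y$, then (b) lets us lengthen the part of the shortest path in $H$ or in $H'$, respectively, by $t-m$.
So assume that $X$ is adjacent to $Y=X^u$; then $t\ge4$.
It suffices to find an edge $XX_1$ in a triangle of $H$ such that $X_1$ has a neighbor $Y_1\in H'$ adjacent to $Y$.
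Indeed, we can then append $Y_1,Y$ to an $X$--$X_1$ path of order $t-2$ given by (e).

If $Y$ is the only neighbor of $X$ in $H'$, take any triangle at $X$ in $H$ and apply Lemma~\ref{lem:square}.
The resulting neighbor $Y_1$ differs from $Y$, since by (F2) the only neighbor of $Y$ in $H$ is $X$.
Otherwise, by~\eqref{eq:count} there are $v\in P_X(a,b)\setminus\{u\}$ and $z\in P_X(b,a)$.
Let $X_1$ be obtained from $X$ by $av,bz\to az,bv$.
The edge $XX_1$ lies in a triangle of $H$ by (F4), and $Y_1=X_1^u$ is adjacent to $Y$ by Lemma~\ref{lem:square}.

\case{Case 3: $r\ge3$.}
We may assume that $\pi'=(A_2,\ldots,A_r)$ satisfies the hypothesis of the lemma.
Put $w'=w-|H|$.
Keeping the first $s$ vertices of the shortest path and applying induction to $\pi'$, $Z'$, and $Y$, we obtain all orders from $\min(m+2,s+w'-1)$ to $s+w'$.
It remains to treat $t=w'+j$ with $s<j\le|H|$.

By induction, every vertex of $H'$ is joined to $Y$ by paths of orders $w'$ and $w'-1$ following $\pi'$.
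So it suffices to find a path of order $j$ or $j+1$ in $H$ from $X$ to a vertex that has a neighbor in $H'$.
By (F3), there is an edge $ZZ_1$ of $H$ such that both its ends have neighbors in $H'$.
If $X\notin\{Z,Z_1\}$, then (c) gives a path of order $j$.
Otherwise, by (a) and (d), $X$ is joined to the other end of this edge by a Hamilton path of $H$ and by paths of all even orders up to $|H|$.
One of these has order $j$ or $j+1$.
\end{proof}

If all fibers are bipartite and all edges of $\NF$ are flat, then the chain determines the parity of a path.
In this case we keep the chain and absorb the other fibers by detours.

\begin{lemma}\label{lem:absorb}
Suppose that $\cN=\cL$ and the fibers are bipartite of order $h\ge2$.
If an $X$--$Y$ path of order $t_0$ follows a chain $\pi=(A_1,\ldots,A_r)$, then $\Gamma$ contains an $X$--$Y$ path of every order $t$ with $t_0\le t\le|\Gamma|$ and $t\equiv t_0\pmod2$.
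\end{lemma}

\begin{proof}
Using Lemma~\ref{lem:level}(a), identify the fibers along $\pi$ with a single graph $H$, so that $X$ and $Y$ correspond to vertices $x_1$ and $y$.
The order of every $X$--$Y$ path following $\pi$ is at least $r+\dist(x_1,y)$ and has the same parity as this number.
Choose a walk $x_1,\ldots,x_r$ in $H$, with $x_r\ne y$ if $h>2$; this is possible by Lemma~\ref{lem:elastic}(d).

For $1\le j\le r$, let $Q_j$ be the path that uses the edge $x_ix_{i+1}$ in the $i$-th fiber for $i<j$, only the vertex $x_j$ in the $i$-th fiber for $j\le i<r$, and a shortest $x_j$--$y$ path in the last fiber.
Its order is $r+j-1+\dist(x_j,y)$, which increases by $0$ or $2$ when $j$ increases by one.
It therefore suffices to lengthen $Q_r$, two vertices at a time, until it misses at most one vertex of $\Gamma$.

By Lemma~\ref{lem:elastic}(a), the part in the last fiber can be lengthened until it misses at most one vertex of that fiber.
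If $x_r=y$, then $h=2$ and this already holds.

The family $\cL$ is not a hook, because if it contains $\gamma$ and $\gamma'$, then the elements in positions $k-1,\ldots,k+2$ lie in $M$, and it contains $\zeta$.
So $\NF$ has a Hamilton path from $A_1$ to $A_r$.
Cut this path immediately before each of $A_2,\ldots,A_r$.
One piece is $A_r$ alone, and every other piece has the form $A_i=B_1,B_2,\ldots,B_p$ with $i<r$.
For such a piece, replace the edge of $Q_r$ in $H_{B_1}$ successively by paths of orders $4,6,\ldots,h$ in $H_{B_1}$, using Lemma~\ref{lem:elastic}(a).
Once this fiber is covered, replace one path edge $UU'$ in it by $U,U_2,U_2',U'$, where $U_2U_2'$ is the corresponding edge of $H_{B_2}$.
Continue with the edge $U_2U_2'$ in the same way, until all fibers of the piece are covered.
\end{proof}

\section{Choosing a pivot vertex and a first chain}

Let $S$ and $T$ be distinct realizations.
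To apply Lemma~\ref{lem:grow}, we need a pivot that avoids the exception in Theorem~\ref{thm:shifted}.
Such pivots were also constructed in~\cite[Section~8]{B26}; here we deduce their existence from a lemma of Hlad\'ik and Fink.

\begin{lemma}[{\cite[Lemma~4.5]{HF26}}]\label{lem:hookdeg}
If $\cN$ is a hook, then exactly three vertices have degree $d_\mu$, namely $\mu$ and the two vertices in the symmetric difference of the arms.
\end{lemma}

\begin{lemma}\label{lem:pivot}
There is a pivot $\mu$ such that $A_S\ne A_T$ and, however the ties in the order of $N$ are broken, $\cN$ is not a hook with arms $A_S$ and $A_T$.
\end{lemma}

\begin{proof}
Suppose not.
By Lemma~\ref{lem:hookdeg}, every non-isolated vertex $\mu$ of the graph $S\triangle T$ has exactly two neighbors in it, and they are the only other vertices whose entry in $d$ equals $d_\mu$.
Hence some component of $S\triangle T$ is a triangle.
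This is impossible, since every vertex meets equally many edges of $S\setminus T$ and $T\setminus S$.
\end{proof}

Fix such a pivot.
Among vertices of equal degree, let those of $A_T\setminus A_S$ precede those of $A_S\setminus A_T$.
For a chain from $A_S$ to $A_T$, the value $m(\pi)$ refers to the ends $S$ and $T$.

\begin{lemma}\label{lem:first}
Let $\rho=\dist(S,T)$.
There is a V-shaped chain $\pi$ from $A_S$ to $A_T$ that satisfies one of the following conditions.
\begin{itemize}
\item[(i)] The chain $\pi$ is steep, and $\Gamma$ contains an $S$--$T$ path of every order $t$ with $\rho+3\le t<m(\pi)$.
\item[(ii)] The chain $\pi$ is contained in $\cL$, it is an induced path of $\NF$, and $m(\pi)=\rho+1$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix an optimal decomposition of $S\triangle T$.

\case{Case 1: every exchange $(b,a)$ satisfies $d_a=d_b$.}
The path given by Lemma~\ref{lem:geodesic} follows a flat chain $\pi_0$ with $m(\pi_0)=\rho+1$.
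This chain is a shortest path in $\NF$, hence induced, and it is decreasing by the way we broke ties.
If it lies in $\cL$, then (ii) holds.

Otherwise, let $A$ and $C=A-b+c$ be its last two sets.
Since $A\notin\cL$, there are $e\in A$ and $a\in N\setminus A$ with $d_a>d_e$.
If $d_a>d_b$, put $B=A-b+a$.
If not, then $d_b=d_c>d_e$, and we put $B=A-e+c$.
In both cases $B$ is adjacent to, and strictly below, both $A$ and $C$.
Inserting $B$ between them gives a steep V-shaped chain $\pi$.
By Lemma~\ref{lem:down}, $m(\pi)\le\rho+3$, so (i) holds.

\case{Case 2: some exchange $(b,a)$ satisfies $d_a\ne d_b$.}
For realizations $X$ and $Y$, let $I(X,Y)$ be the family of sets $A\in\cN$ with $A_X\cap A_Y\subseteq A\subseteq A_X\cup A_Y$.
We prove the following claim, in which we also allow $\pi$ to consist of a single set.

\emph{There is a V-shaped path $\pi$ from $A_X$ to $A_Y$ inside $I(X,Y)$ such that, for every $t$ with $\dist(X,Y)+1\le t\le m(\pi)$, some $X$--$Y$ path of order $t$ uses only fibers of sets in $I(X,Y)$.
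Moreover, $\pi$ can be chosen so that one of its edges performs any prescribed exchange of an optimal decomposition of $X\triangle Y$.}

We use induction on $|A_X\setminus A_Y|$.
If $A_X=A_Y$, then $\pi$ is a single set and $m(\pi)=\dist(X,Y)+1$, so a shortest path in the fiber suffices.
Otherwise, let $(b,a)$ be the prescribed exchange.
By the symmetry between $X$ and $Y$, we may assume that $a$ precedes $b$.
By (F1), $X$ has a neighbor $X'$ with $A_{X'}=A_X-b+a$, and Lemma~\ref{lem:step} gives $\dist(X',Y)\le\dist(X,Y)$.
The family $I(X',Y)$ is contained in $I(X,Y)\setminus\{A_X\}$.

Let $\pi'$ be the path given by induction for $X'$ and $Y$, and let $\pi$ be $A_X$ followed by $\pi'$.
Then $\pi$ is V-shaped and $m(\pi)\le m(\pi')+1$.
Prepending $X$ to the $X'$--$Y$ paths gives all orders from $\dist(X,Y)+2$ to $m(\pi)$, and Lemma~\ref{lem:geodesic} gives the order $\dist(X,Y)+1$.
This proves the claim.

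Applying the claim to $S$, $T$, and an exchange with $d_a\ne d_b$ yields (i).
\end{proof}

\section{Paths of all lengths in realization graphs}

The following lemma is the main theorem in the form needed for the induction.

\begin{lemma}\label{lem:final}
The realization graph of every degree sequence is elastic.
\end{lemma}

\begin{proof}
We use induction on $n$.
If $|\Gamma|=1$, which includes all cases with $n\le3$, there is nothing to prove.
So let $|\Gamma|\ge2$.
By induction, the fibers of every pivot are elastic.

\case{Step 1: condition (E1).}
Choose any pivot with $|\cN|\ge2$, and suppose that some realization $X$ lies in no triangle.
Then its fiber is bipartite by (E1), and $A_X\in\cL$ by (F1).
Lemma~\ref{lem:up} gives $\cN=\cL$.
Since $X$ has a neighbor in another fiber, Lemma~\ref{lem:level}(b) shows that $\Gamma$ is bipartite.
All fibers have the same order $h$.
If $h\ge2$, then $h$ is even, and so is $|\Gamma|$.
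If $h=1$, then $\Gamma$ is isomorphic to $\NF$, which contains a triangle unless $|M|=2$; hence $|\Gamma|=2$.

\case{Step 2: condition (E2).}
Let $S\ne T$ and $\rho=\dist(S,T)$.
An $S$--$T$ walk of length at most $\rho+1$ cannot repeat a vertex, so it is already a path.
It therefore suffices to find $S$--$T$ paths of all orders $t$ with $\rho+3\le t\le|\Gamma|$, where $t\equiv\rho+1\pmod2$ if $\Gamma$ is bipartite.
Choose the pivot by Lemma~\ref{lem:pivot} and a chain $\pi$ by Lemma~\ref{lem:first}.
Let $h$ be the order of the bottom fibers.

\case{Case 1: $\cN=\cL$, and the fibers are bipartite with $h\ge2$.}
There is no steep edge, so $\pi$ satisfies condition (ii) of Lemma~\ref{lem:first}.
Lemma~\ref{lem:absorb} gives all orders $t\equiv\rho+1\pmod2$.
If $\Gamma$ is not bipartite, take a path of order $\rho+1$ following $\pi$ and one of its edges between two fibers.
By Lemma~\ref{lem:level}(b), the ends of this edge have a common neighbor in a third fiber.
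That fiber is not on $\pi$, because $\pi$ is induced.
Inserting the common neighbor gives a path of order $\rho+2$ that follows a chain, and Lemma~\ref{lem:absorb} gives all orders of the other parity.

\case{Case 2: Case 1 does not apply.}
Let $\pi=\pi_1,\ldots,\pi_L$ be the chains given by Lemma~\ref{lem:grow}, and write $m_i=m(\pi_i)$ and $w_i=w(\pi_i)$.
A chain is flat exactly when all its sets have the same sum of degrees.
So if $\pi_i$ is flat, then all earlier chains are flat, $\pi_1$ satisfies condition (ii) of Lemma~\ref{lem:first}, and $\pi_i$ is contained in $\cL$.
Define
\[
[p_i,q_i]=
\begin{cases}
[m_i,\,w_i] & \text{if $\pi_i$ is steep, or $\pi_i$ is flat and $h=1$,}\\
[m_i+2,\,w_i] & \text{if $\pi_i$ is flat with non-bipartite fibers,}\\
[m_i+2,\,w_i+1] & \text{if $\pi_i$ is flat with bipartite fibers and $h\ge2$.}
\end{cases}
\]
Every integer in $[p_i,q_i]$ is the order of an $S$--$T$ path.
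For a flat chain with $h=1$, this holds because $m_i=w_i$.
The rest of the first two lines follows from Lemma~\ref{lem:chain}.
In the third line we have $\cN\ne\cL$, since Case~1 does not apply.
We apply Lemma~\ref{lem:up} to an edge between two fibers on a shortest path following $\pi_i$.
This gives a steep chain $\pi'$ with $m(\pi')\le m_i+2$ and $w(\pi')\ge w_i+1$, to which Lemma~\ref{lem:chain} applies.

We claim that $p_{i+1}\le q_i+1$ for all $i<L$.
Let $\pi_{i+1}$ extend $\pi_i$ by $B$, so that $w_{i+1}=w_i+|H_B|$.

Suppose first that $\pi_{i+1}$ is steep; it suffices to show that $m_{i+1}\le w_i+1$.
If a neighbor of $B$ on $\pi_{i+1}$ is below $B$, this is~\eqref{eq:peak}.
Otherwise (G1) fails, so $B$ was inserted between two consecutive sets $A,C$ of $\pi_i$, and $B$ is strictly below $A$.
Then $A\notin\cL$, so $\pi_i$ is steep, and $m_i<w_i$ by Lemma~\ref{lem:chain}.
Lemma~\ref{lem:down} now gives $m_{i+1}\le m_i+2\le w_i+1$.

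Suppose next that $\pi_{i+1}$ is flat, and let $\pi_i$ have $r\ge2$ sets.
Then $w_i=rh$, and $m_{i+1}\le r+h$ by~\eqref{eq:flat}.
If $h=1$, then $p_{i+1}=r+1=q_i+1$.
If the fibers are bipartite and $h\ge2$, then $p_{i+1}\le r+h+2\le rh+2=q_i+1$.
If they are not bipartite, then $h\ge3$ and $p_{i+1}\le r+h+2\le rh+1=q_i+1$.
This proves the claim.

Finally, let $\rho+3\le t\le|\Gamma|$.
If $t<p_1$, then $\pi_1$ satisfies condition (i) of Lemma~\ref{lem:first}, which provides a path of order $t$.
Otherwise, let $i$ be the smallest index with $t\le q_i$; it exists because $q_L\ge w_L=|\Gamma|$.
By the claim, $t\in[p_i,q_i]$, so again there is an $S$--$T$ path of order $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:final}, $\GF(d)$ is elastic.
The first statement is (E2), and parts (a) and (b) follow from (E1) and Lemma~\ref{lem:elastic}(a),(b).
\end{proof}

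\begin{proof}[Proof of Corollary~\ref{cor:cycles}]
Apply Theorem~\ref{thm:main} to the ends of an edge, and close the resulting path with that edge.
The triangles are provided by Theorem~\ref{thm:main}(b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pan}]
If every edge of $\GF(d)$ lies in a triangle, then distinct realizations $S,T$ are joined by walks of all lengths at least $\dist(S,T)$, so $\GF(d)$ is panconnected by Theorem~\ref{thm:main}.
If some edge lies in no triangle, then no path of length two joins its ends, and $\GF(d)$ is not panconnected.

It remains to identify the edges that lie in triangles; compare the description of cliques by Barrus and Haronian~\cite{BH23}.
A switch in $S$ is given by a $4$-cycle $C$ whose pairs are alternately edges and non-edges of $S$.
The corresponding edge of $\GF(d)$ lies in a triangle if and only if another such $4$-cycle shares exactly two pairs with $C$.
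A cycle sharing two disjoint pairs exists exactly when the two diagonals of $C$ are both edges or both non-edges of $S$.
A cycle sharing two incident pairs exists exactly when some vertex outside $C$ is adjacent to exactly one end of some diagonal.
Both possibilities fail if and only if the vertices of $C$ induce a symmetric path in $S$.
Since every induced path on four vertices admits a switch, the corollary follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL89}
B.~Alspach and G.~Liu.
Paths and cycles in matroid base graphs.
\emph{Graphs Combin.}, 5:207--211, 1989.

\bibitem{AP99}
S.~R. Arikati and U.~N. Peled.
The realization graph of a degree sequence with majorization gap 1 is Hamiltonian.
\emph{Linear Algebra Appl.}, 290:213--235, 1999.

\bibitem{B26}
J.~S. Baggett.
Maximal Hamiltonicity of realization graphs of degree sequences.
arXiv:2609.08007, 2026.

\bibitem{BY26}
J.~S. Baggett and H.~Yan.
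Interchange graphs of $(0,1)$-matrices are maximally Hamiltonian.
arXiv:2607.13165, 2026.

\bibitem{B16}
M.~D. Barrus.
On realization graphs of degree sequences.
\emph{Discrete Math.}, 339:2146--2152, 2016.

\bibitem{BH23}
M.~D. Barrus and N.~Haronian.
Cliques in realization graphs.
\emph{Discrete Math.}, 346, 2023. arXiv:2201.04730.

\bibitem{Br80}
R.~A. Brualdi.
Matrices of zeros and ones with fixed row and column sum vectors.
\emph{Linear Algebra Appl.}, 33:159--231, 1980.

\bibitem{EKM13}
P.~L. Erd\H{o}s, Z.~Kir\'aly, and I.~Mikl\'os.
On the swap-distances of different realizations of a graphical degree sequence.
\emph{Combin. Probab. Comput.}, 22:366--383, 2013.

\bibitem{FHM65}
D.~R. Fulkerson, A.~J. Hoffman, and M.~H. McAndrew.
Some properties of graphs with multiple edges.
\emph{Canad. J. Math.}, 17:166--177, 1965.

\bibitem{HF26}
P.~Hlad\'ik and J.~Fink.
The realization graph of every degree sequence has a Hamilton path.
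arXiv:2607.18146, 2026.
Statement numbers refer to the revised version, in which hooks are introduced.

\bibitem{M23}
T.~M\"utze.
Combinatorial Gray codes---an updated survey.
\emph{Electron. J. Combin.}, Dynamic Survey DS26, 2023.

\bibitem{TKAS10}
Y.~Tanaka, Y.~Kikuchi, T.~Araki, and Y.~Shibata.
Bipancyclic properties of Cayley graphs generated by transpositions.
\emph{Discrete Math.}, 310:748--754, 2010.

\bibitem{W99}
T.~G. Will.
Switching distance between graphs with the same degrees.
\emph{SIAM J. Discrete Math.}, 12:298--306, 1999.

\end{thebibliography}

\end{document}
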